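# FLIP for max-cut on complete graphs: a short proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bibak, Carlson and Chandrasekaran proved that FLIP for max-cut on a complete graph with smoothed weights stops within $O(\phi n^{7.83})$ steps with high probability. We give a short, self-contained proof of a stronger bound: FLIP stops within $t\phi n^5$ steps with probability at least $1-8/\sqrt t$. Earlier proofs bound the rank of a matrix attached to a sequence of flips. Ours uses no linear algebra. It splits a sequence at a vertex that moves once and applies Markov's inequality.

## 1. Introduction

Let $V$ be a set of $n\ge2$ vertices. The edges $uv$ of the complete graph on $V$ have independent random weights $X_{uv}\in[-1,1]$, each with density at most $\phi$. Necessarily $\phi\ge 1/2$.

A *cut* is a map $\sigma:V\to\{\pm1\}$. Its weight is the total weight of the edges whose ends have different signs. Flipping the sign of a vertex $v$ increases the weight by the *gain*
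$$
\sigma(v)\sum_{u\ne v}\sigma(u)X_{uv}. \tag{1}
$$
A sequence of flips from some initial cut is *improving* if all its gains are positive. The FLIP method makes improving flips for as long as it can. Let $T$ be the maximum length of an improving sequence, over all initial cuts. Every implementation of FLIP stops within $T$ steps.

### Previous results

FLIP can take exponential time in the worst case [SY]. For smoothed weights on arbitrary graphs, Etscheid and Röglin [ER] proved the bound $\phi n^{O(\log n)}$. Chen, Guo, Vlatakis-Gkaragkounis, Yannakakis and Zhang [CGVYZ] improved it to $\phi n^{O(\sqrt{\log n})}$.

For complete graphs, Angel, Bubeck, Peres and Wei [ABPW] proved the first polynomial bound, $O(\phi^5n^{15+\eta})$ for every fixed $\eta>0$. The main theorem of Bibak, Carlson and Chandrasekaran [BCC, Theorem 1.1] is that, for every fixed $\eta>0$, with probability $1-o(1)$,
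$$
T\le 1580\,\phi\, n^{3+(2+\sqrt2)(\sqrt2+\eta)}. \tag{2}
$$
In particular, $T=O(\phi n^{7.83})$. To my knowledge, this is the best previous bound, and no simpler proof of it has appeared. The separate results of [BCC] on max-$k$-cut for $k\ge3$ are not treated here.

### What is new

**Theorem 1.** *For all $n\ge 2$ and $t\ge1$,*
$$
\Pr\big[T>t\phi n^5\big]\le \frac{8}{\sqrt t}.
$$

Taking $t=n^2$ gives $T\le\phi n^7$ with probability at least $1-8/n$. This already implies (2), including its constant. Taking $t=\log n$ gives $T\le\phi n^5\log n$ with high probability. The entire proof is in Section 2.

The proofs in [ABPW] and [BCC] take a union bound over sequences of flips. To show that each sequence is unlikely to gain little, they extract many linearly independent constraints from it. In [BCC] this requires auxiliary digraphs, a construction of nested blocks, two rank bounds balanced against each other, a multidimensional density estimate, and the optimization of a parameter.

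The following observation replaces all of these. Split a sequence as $PzQ$, where the vertex $z$ moves only once. The parts $P$ and $Q$ may impose the same constraints, so we cannot multiply the *probabilities* that they gain little. We can, however, multiply the *numbers* of choices for $P$ and $Q$ that gain little. These numbers do not depend on the edges at $z$, and those edges supply independent randomness for all the constraints linking $P$ to $Q$.

Several ingredients come from earlier work. Adding the gains of two successive flips of a vertex, so that stationary vertices cancel, is due to [ER]. Passing to a shortest block with many repetitions is due to [ABPW], as is the use of the edges at vertices that move once. The term "conflict-free" is borrowed from hypergraph coloring [Sm].

**A misprint in [BCC].** In the arXiv version, the explicit expression in Theorem 1.1 omits the summand $3$ from the exponent in (2). The abstract, the proof, and the $O(\cdot)$ bound in the same statement all include it. Read literally, the printed expression has exponent $4.828\ldots+(2+\sqrt2)\eta$, which that paper does not prove. The appendix shows that even this bound is true. It is not needed for Theorem 1 or for (2).

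## 2. Proof of Theorem 1

### Words and arcs

A *move* is a pair $(v,\tau)\in V\times\{\pm1\}$, read as "$v$ leaves side $\tau$". A *word* is any finite sequence of moves, possibly empty. A *block* is a contiguous part of a word. Write $\ell(W)$ for the length of a word $W$ and $s(W)$ for the number of distinct vertices in it.

A *singleton* of $W$ is a vertex that moves exactly once in $W$. A word is *conflict-free* if each of its nonempty blocks, viewed as a word on its own, has a singleton.

An *arc* is a pair of successive moves of the same vertex, so $W$ has $a(W)=\ell(W)-s(W)$ arcs. The *value* of an arc that starts with the move $(v,\tau)$ is
$$
\tau\sum_{(u,\rho)}\rho\,X_{uv}, \tag{3}
$$
where the sum runs over the moves strictly between the two ends of the arc.

If $W$ records an actual sequence of flips, then **the value of an arc is the average of the gains of its two flips**. Indeed, let $\sigma$ and $\sigma'$ be the cuts just before these flips. By (1), the two gains sum to $\tau\sum_{u\neq v}(\sigma(u)-\sigma'(u))X_{uv}$. Each intervening move $(u,\rho)$ contributes $2\rho$ to $\sigma(u)-\sigma'(u)$.

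Given $\varepsilon>0$, call a word *bad* if it is conflict-free and all its arcs have values in $[0,\varepsilon]$. The empty word is bad, and every block of a bad word is bad. Whether a word is bad depends only on the weights of the edges between its own vertices.

### Two lemmas

**Lemma 2.** *Every improving sequence of $2n$ flips has a nonempty conflict-free block $B$ with $a(B)=\ell(B)/2$.*

*Proof.* Let $B$ be a shortest nonempty block with $\ell(B)\ge2s(B)$. It exists because the whole sequence qualifies. Every shorter nonempty block satisfies $\ell<2s$, and so has a singleton.

Deleting the last move of $B$ shows that $\ell(B)-1<2s(B)$. Hence $\ell(B)=2s(B)$ and $a(B)=\ell(B)/2$. If $B$ itself had no singleton, each of its vertices would move exactly twice. Then $B$ would end at the cut where it began, which is impossible for improving flips. ∎

**Lemma 3.** *Let $\varepsilon,\gamma>0$. The probability that some nonempty bad word $W$ satisfies $a(W)\ge\gamma\,\ell(W)$ is at most $8n(\phi\varepsilon)^\gamma$.*

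*Proof.* Put $\delta=\phi\varepsilon$. We may assume $\delta\le1$. Give each word the *mass*
$$
\mu(W)=\delta^{\gamma\ell(W)-a(W)}.
$$
The empty word has mass $1$, and a word as in the statement has mass at least $1$.

For $U\subseteq V$, consider the bad words that use only vertices of $U$. Let $L_U$ be the least integer $k$ such that those of length at most $k$ have total mass at least $2$. Put $L_U=\infty$ if there is no such $k$. Let $\mathcal F_U$ be the set of those of length less than $L_U$. By construction:

- $\mathcal F_U$ has total mass at most $2$;
- $\mathcal F_U$ is determined by the weights of the edges inside $U$;
- $L_U\ge L_V$.

Let $Y$ be the total mass of all nonempty bad words of length at most $L_V$. If a word as in the statement exists, then it and the empty word have total mass at least $2$. In that case $L_V<\infty$, and so $Y\ge1$. By Markov's inequality, it suffices to prove that $\mathbb E Y\le8n\delta^\gamma$.

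Every word counted by $Y$ has a singleton $z$, so it can be written as $P\,(z,\tau)\,Q$. The words $P$ and $Q$ are bad, avoid $z$, and have length less than $L_V\le L_{V\setminus\{z\}}$. Therefore
$$
Y\le\sum_{(z,\tau)}\ \sum_{P,Q\in\mathcal F_{V\setminus\{z\}}}\mu\big(P(z,\tau)Q\big)\,\mathbf 1\big[P(z,\tau)Q\text{ is bad}\big]. \tag{4}
$$

Fix $(z,\tau)$ and condition on the weights of all edges not incident to $z$. This determines $\mathcal F_{V\setminus\{z\}}$. Take $P,Q$ in this set, and let $p$ be the number of vertices that occur in both. The arcs of $W=P(z,\tau)Q$ are the arcs of $P$, the arcs of $Q$, and one arc across $z$ for each of these $p$ vertices. Hence
$$
\mu(W)=\delta^{\gamma-p}\mu(P)\mu(Q).
$$

By (3), the arc of a vertex $v$ across $z$ has value $\pm X_{vz}$ plus a quantity fixed by the conditioning. These $p$ values are therefore conditionally independent, and each lies in $[0,\varepsilon]$ with probability at most $\delta$. So $W$ is bad with conditional probability at most $\delta^p$.

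The inner sum in (4) thus has conditional expectation at most
$$
\delta^\gamma\sum_{P,Q\in\mathcal F_{V\setminus\{z\}}}\mu(P)\mu(Q)\le4\delta^\gamma .
$$
There are $2n$ choices of $(z,\tau)$, so $\mathbb EY\le8n\delta^\gamma$. ∎

### Conclusion of the proof

Apply Lemma 3 with $\gamma=1/2$ and $\varepsilon=1/(t\phi n^2)$, noting that $\varepsilon\le1$. With probability at least $1-8/\sqrt t$, no nonempty bad word has $a\ge\ell/2$.

On this event, every improving sequence of $2n$ flips gains more than $\varepsilon$ in total. Otherwise all its gains, and hence all its arc values, would lie in $[0,\varepsilon]$, and the block from Lemma 2 would be such a bad word.

The weights of two cuts differ by at most $\binom n2$. Hence $\lfloor T/(2n)\rfloor\le\binom n2/\varepsilon$, and
$$
T\le\frac{n^3-n^2}{\varepsilon}+2n\le\frac{n^3}{\varepsilon}=t\phi n^5 .
$$
This proves Theorem 1, and with it (2). ∎

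## Appendix. The misprinted bound also holds

**Theorem 4.** *For $t\ge1$,*
$$
\Pr\big[T>2t\phi n^{14/3}\big]\le8t^{-3/5}+O(n^{-1/3}),
$$
*where the implied constant is absolute.*

Taking $t=n^{1/30}$ gives $T\le2\phi n^{4.7}$ with high probability. This is smaller than the expression $1580\,\phi n^{(2+\sqrt2)(\sqrt2+\eta)}$ printed in [BCC].

We combine Lemma 3 with two ideas of [BCC], both proved here. The first is that each repeated vertex supplies an independent constraint. The second is that a bound on the total gain saves a factorial.

**Lemma 5.** *Let $W$ be a fixed conflict-free word, and let $R$ be a set of vertices that each move at least twice in $W$. One can choose an arc of each vertex of $R$ so that the values of these arcs have joint density at most $\phi^{|R|}$.*

*Proof.* We use induction on $\ell(W)$. There is nothing to prove if $R$ is empty. Otherwise write $W=P(z,\tau)Q$ with $z$ a singleton. Split $R$ into the vertices $R_P$ that occur only in $P$, the vertices $R_Q$ that occur only in $Q$, and the vertices $R_0$ that occur in both.

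Choose arcs for $(P,R_P)$ and for $(Q,R_Q)$ by induction. The first family of values involves only edges with an end in $R_P$. The second involves only edges between vertices of $Q$. These edge sets are disjoint, so the two families are independent. Neither family involves an edge at $z$.

For each $v\in R_0$, choose its arc across $z$. Given the weights of all edges not incident to $z$, these values are independent with densities at most $\phi$, as in Lemma 3. Multiplying the three density bounds proves the lemma. ∎

*Proof of Theorem 4.* Put $\varepsilon=1/(t\phi n^{5/3})$, so that $\varepsilon\le1$. Suppose that some improving sequence of $3n$ flips has total gain at most $\varepsilon$. Let $B$ be a shortest nonempty block that either has no singleton or satisfies $\ell(B)\ge\frac52s(B)$. Every shorter nonempty block has a singleton and satisfies $\ell<\frac52s$.

*Case 1: $B$ has a singleton.* Then $B$ is bad and $a(B)\ge\frac35\ell(B)$. By Lemma 3, such a word exists with probability at most $8n(\phi\varepsilon)^{3/5}=8t^{-3/5}$.

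*Case 2: $B$ has no singleton.* Put $s=s(B)$. An improving sequence cannot contain the vertex patterns $uu$ or $uvuv$, since they return to the same cut. The remaining patterns on at most two vertices are $u$, $uv$ and $uvu$, and each has a singleton. So $s\ge3$.

Delete the last move of $B$. The resulting word $W$ is conflict-free and has length less than $\frac52s$. It has $s$ vertices, at least $s-1$ of which move twice or more. For a given $s$, there are at most $2\binom ns(2s)^{5s/2}$ words with these properties.

For each such word, fix $s-1$ arcs as in Lemma 5. These arcs have no ends in common. So if the word records improving flips of total gain at most $\varepsilon$, their values are positive and sum to at most $\varepsilon$. This confines the values to a simplex of volume $\varepsilon^{s-1}/(s-1)!$. Hence Case 2 has probability at most
$$
\sum_{s=3}^n2\binom ns(2s)^{5s/2}\frac{(\phi\varepsilon)^{s-1}}{(s-1)!}
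\ \le\ n^{5/3}\sum_{s=3}^n\big(84\sqrt s\;n^{-2/3}\big)^s .
$$
Here we used $\binom ns\le(en/s)^s$, $s!\ge(s/e)^s$, $2s\le2^s$ and $\phi\varepsilon\le n^{-5/3}$.

On the right, each $s$ with $3\le s\le11$ contributes $O(n^{-1/3})$. Since $s\le n$, the remaining terms contribute at most $n^{5/3}\sum_{s\ge12}(84\,n^{-1/6})^s$, which is also $O(n^{-1/3})$ as $n\to\infty$.

Thus, except with probability $8t^{-3/5}+O(n^{-1/3})$, every improving sequence of $3n$ flips gains more than $\varepsilon$. On that event,
$$
T\le3n\left(\frac1\varepsilon\binom n2+1\right)\le\frac{2n^3}{\varepsilon}=2t\phi n^{14/3}.
$$
This proves Theorem 4. ∎
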